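\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fid}{f_{\textup{id}}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{\bf Rounding to EF1 and a Tur\'an Law for Reforming Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An envy-free allocation of divisible goods cannot always be rounded to an allocation that is envy-free up to one good (EF1).
We show that, for $n$ agents with additive utilities, this obstacle disappears once $\mathrm{poly}(n)$ goods are set aside: every envy-free fractional allocation of the other goods can be rounded and completed to an EF1 allocation, with no bundle changing hands and with equal bundle sizes preserved.
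We use this theorem to determine how many exchanges are needed to reform an unfair allocation.
If each agent holds $s$ goods and the utilities have dimension at most $d$, then the worst case is $s/n$ times the number of edges in the $(d+1)$-partite Tur\'an graph on $n$ vertices, up to an error independent of $s$.
For identical utilities we reduce the error to $2n$, which proves a conjecture of Yuen, Igarashi, Kamiyama, and Suksompong.
\end{abstract}

\section{Introduction}

When goods are divisible and utilities are additive, envy-freeness is a system of linear inequalities.
A planner with further concerns, such as cost or closeness to the status quo, can therefore address them by linear programming.
For indivisible goods, the standard substitute is \emph{envy-freeness up to one good (EF1)} \cite{LMMS,Budish}.
An EF1 allocation is easy to find, but the usual algorithms leave the planner little control.
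In the round-robin algorithm the agents decide where every good goes, and envy-cycle elimination moves entire bundles from one agent to another.

Control matters when the goods are already in use, as with equipment that has been distributed among the departments of a hospital.
Yuen, Igarashi, Kamiyama, and Suksompong \cite{YIKS} asked how many pairwise \emph{exchanges} of goods are needed to turn a given allocation into an EF1 allocation.
They showed that if each of $n$ agents holds $s$ goods, the worst case is about $s(n-1)/2$, which means that nearly every good has to move.
However, their lower bound uses $n$ different utility functions.
In practice, there may be only a few types of agents, or the goods may be judged on only a few features.
Does such structure make reform cheaper, and by how much?
This was unresolved even for identical utilities.
In that case, Yuen et al.\ conjectured that the answer is roughly $sn/4$, and they obtained tight bounds for two agents and, under a weaker fairness notion, for three.

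In this paper, we answer the question by first proving a general theorem that carries fractional solutions over to EF1.

\subsection{Our Results}

We describe the model in Section~\ref{sec:prelim}.
In Section~\ref{sec:round}, we prove the rounding theorem (Theorem~\ref{thm:round}).
Every instance has a set $H$ of $O(n^{10}\log n)$ goods such that \emph{any} envy-free fractional allocation of goods outside $H$, with bundles of equal size, can be rounded and completed to an EF1 allocation with bundles of equal size.
Each rounded good goes to an agent who held a share of it.
The set $H$ is chosen before the fractional allocation, and the bound on its size depends neither on the number of goods nor on the utilities.

In Section~\ref{sec:worst}, we turn to exchanges.
The \emph{dimension} of an instance is the affine dimension of the utility vectors of its goods.
Let $t(n,r)$ be the number of edges in the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible.
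We show that in dimension at most $d$, the worst-case number of exchanges is
\[
\frac{s}{n}\cdot t(n,d+1),
\]
up to an additive error that depends only on $n$.
For $d=1$ this is $s\lfloor n^2/4\rfloor/n$, and for $d\ge n-1$ it is the bound $s(n-1)/2$ of Yuen et al.
It follows that with $k$ distinct utility functions, asymptotically a $1/(k+1)$ fraction of the goods can stay in place.
For identical utilities, a separate argument gives an error of at most $2n$.
Table~\ref{tab} summarizes these bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c||c|c|c}
utilities & main term & lower bound error & upper bound error\\ \hline\hline
dimension $\le d$ (Thm.~\ref{thm:turan}) & $\frac sn\, t(n,d+1)$ & $n/2$ & $O(n^{11}\log n)$\\ \hline
$k$ distinct functions (Thm.~\ref{thm:types}) & $\frac{k}{k+1}\cdot\frac{sn}{2}$ & $O(n\sqrt s)$ & $O(n^{11}\log n)$\\ \hline
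identical (Thm.~\ref{thm:id}) & $\frac sn\lfloor n^2/4\rfloor$ & $n$ & $2n$
\end{tabular}
\caption{Worst-case number of exchanges needed to reach EF1 when $n$ agents hold $s$ goods each. The lower bound in the second row assumes that $k+1$ divides $n$.}
\label{tab}
\end{table}

\subsection{Additional Related Work}

Earlier rounding results concern particular fractional allocations or weaker fairness notions.
Aziz et al.~\cite{AFSV} decomposed the outcome of the probabilistic serial rule into EF1 allocations.
Barman and Krishnamurthy~\cite{BK} rounded market equilibria so that envy disappears after one good is added and another is removed.
The closest precedent for Theorem~\ref{thm:round} is the query algorithm of Dupr\'e la Tour and Igarashi~\cite{DI}, which sets aside $O(n^2\log m)$ of the $m$ goods, computes a consensus division of the rest, and completes it by envy-cycle elimination.
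Their reserve is grown together with the division, and their completion may permute bundles and change their sizes, so it does not bound the number of exchanges.
Deciding whether a given partial allocation can be completed to an EF1 allocation is NP-hard~\cite{PIV}, although a completion exists if the partial allocation is envy-free~\cite{DEGGI}.
Bredereck et al.~\cite{BDIJPS} studied the complexity of minimizing the number of reallocated goods.

Our proof draws on several known ideas.
Setting aside a small structure to correct later errors is the absorbing method~\cite{RRS}, and our choice of extreme goods follows the construction of barycentric spanners~\cite{AK}.
We certify that there are no envy cycles by means of prices, as in work on subsidies~\cite{HS,BDNSV}, and we find the prices using rent division with a secretive agent~\cite{FHM}, with the roles of agents and goods reversed.
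Choosing the agents' weights by a fixed point goes back to Varian~\cite{Varian}.
Running round-robin in a topological order of the envy graph is due to Biswas and Barman~\cite{BB}.

\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m=ns$ goods, where $s\ge1$.
Agent $i$ has an additive utility function $u_i$ with $u_i(g)\ge0$ for each good $g$.
We write $\uu=(u_1,\dots,u_n)$.
The \emph{dimension} of the instance is the dimension of the affine hull of $\{\uu(g)\mid g\in M\}\subseteq\mathbb R^n$.
It is at most $k$ if there are only $k$ distinct utility functions, or if all utilities are linear in $k$ features of the goods.

A \emph{partial allocation} $\mathcal X=(X_1,\dots,X_n)$ consists of disjoint bundles.
It is \emph{even} if the bundles have the same size, and it is an \emph{allocation} if they cover $M$.
An even allocation is called \emph{$s$-balanced}.
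Let $e_{ij}(\mathcal X)=u_i(X_j)-u_i(X_i)$.
The \emph{envy graph} of $\mathcal X$ has an edge from $i$ to $j$ whenever $e_{ij}(\mathcal X)>0$.
If this graph is acyclic, then it has a \emph{topological order}, in which every agent precedes those whom she envies.
An allocation $\mathcal B$ is \emph{EF1} if for all $i,j$ with $B_j\neq\varnothing$, some $g\in B_j$ satisfies $u_i(B_i)\ge u_i(B_j\setminus\{g\})$.
In an \emph{exchange}, two agents swap one good each.

A \emph{fractional allocation} of $L\subseteq M$ is a nonnegative array $x=(x_{ig})_{i\in N,g\in L}$ with $\sum_i x_{ig}=1$ for each $g\in L$.
For an additive function $w$, let $w(x_i)=\sum_g x_{ig}w(g)$.
We call $x$ \emph{envy-free} if $u_i(x_i)\ge u_i(x_j)$ for all $i,j$, and \emph{even} if $\sum_g x_{ig}$ is the same integer for all $i$.
A good is \emph{split} if at least two agents hold a positive share of it.

We record two standard facts.

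\begin{proposition}\label{prop:split}
If a fractional allocation $x$ of $L$ satisfies $k$ given linear equations, then so does a fractional allocation of $L$ that splits at most $k$ goods and vanishes wherever $x$ does.
\end{proposition}

\begin{proof}
Take a vertex of the polytope of fractional allocations that satisfy the equations and vanish wherever $x$ does.
It has at most $|L|+k$ positive entries, and each good accounts for at least one.
\end{proof}

\begin{proposition}\label{prop:fix}
If two $s$-balanced allocations $\mathcal A$ and $\mathcal B$ differ in the owners of $k$ goods, then $\mathcal B$ can be reached from $\mathcal A$ using at most $k$ exchanges.
\end{proposition}

\begin{proof}
If $A_i\ne B_i$, exchange a good in $A_i\setminus B_i$ with a good in $B_i\setminus A_i$.
Both goods were misplaced, and the second no longer is.
Repeat.
\end{proof}

We also use two classical theorems.
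\emph{Kakutani's theorem}~\cite{Kakutani} says that a set-valued map from a nonempty compact convex subset of Euclidean space to itself has a fixed point, provided that its graph is closed and its values are nonempty and convex.
The \emph{Shapley--Folkman lemma}~\cite{Starr} says that, for subsets $\Gamma_1,\dots,\Gamma_q$ of a $k$-dimensional real vector space, each point of $\sum_h\conv\Gamma_h$ can be written as $\sum_h p^h$, where $p^h\in\conv\Gamma_h$ for all $h$ and $p^h\in\Gamma_h$ for all but at most $k$ indices $h$.

\section{Rounding Envy-Free Allocations}\label{sec:round}

We begin by observing that rounding alone does not suffice.
Consider five agents with identical utilities.
Each of the first three holds a good of value $1$, and they share three goods of values $6,0,0$ equally.
The other two share four goods of values $6,0,0,0$ equally.
This fractional allocation is even, and every bundle has value $3$.
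In any rounding, however, one agent holds goods of values $6$ and $1$ while another has utility $0$, so EF1 fails.

Our main theorem shows that a bounded reserve of goods repairs all such failures.

\begin{theorem}\label{thm:round}
Every instance has a set $H\subseteq M$ of size $O(n^{10}\log n)$ with the following property.
For every $L\subseteq M\setminus H$ and every even envy-free fractional allocation $x$ of $L$, there is an $s$-balanced EF1 allocation $\mathcal B$ such that $x_{ig}>0$ whenever $g\in B_i\cap L$.
\end{theorem}

The difficulty is that bundles may not change hands, so envy cycles have to be prevented rather than eliminated.
We allocate one part of the reserve so that the envy graph stays acyclic under all later perturbations.
We then use a second part to bring each agent's envy down to the value of one good, and finish by round-robin.

Throughout this section, $W$ is the real linear span of $u_1,\dots,u_n$.
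For $w\in W$ and a nonempty set $S$ of goods, the \emph{range} of $w$ on $S$ is
\[
\rho(w,S)=\max_{g\in S}w(g)-\min_{g\in S}w(g).
\]
If $\sum_{g\in S}c_g=0$, then
\begin{equation}\label{eq:range}
\Big|\sum_{g\in S}c_gw(g)\Big|\le\frac{\rho(w,S)}2\sum_{g\in S}|c_g|.
\end{equation}
A \emph{round} gives one new good to each agent.

\subsection{Preventing Envy Cycles}

We first find small sets of goods that are spread out in every direction.
A \emph{frame} for a nonempty set $T$ is a set $F$ of $n+1$ goods such that $\rho(w,T)\le(n+1)\rho(w,F)$ for all $w\in W$.
A \emph{block} for $T$ is a union of $2n-1$ disjoint frames for $T$.

\begin{lemma}\label{lem:frame}
Every set $S$ of at least $n+1$ goods contains a set that is a frame for all nonempty subsets of $S$.
\end{lemma}

\begin{proof}
Let $k\le n$ be the affine dimension of $\{\uu(g)\mid g\in S\}$, and choose $k+1$ of these points that span a simplex of maximum volume.
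By Cramer's rule, the barycentric coordinates of each $\uu(g)$, $g\in S$, with respect to this simplex lie in $[-1,1]$.
Thus, for $g,g'\in S$, the vector $\uu(g)-\uu(g')$ is a combination of the vertices whose coefficients sum to zero and have absolute value at most $2$.
By~\eqref{eq:range}, $|w(g)-w(g')|$ is at most $k+1$ times the range of $w$ on the chosen goods.
Add arbitrary goods of $S$ to reach size $n+1$.
\end{proof}

A maximum-weight matching between agents and goods is supported by prices at which no agent prefers another agent's good.
The next lemma shows that a block contains a round in which one prescribed comparison also holds with a margin.

\begin{lemma}\label{lem:price}
Let $Q$ be a block for $T$, let $v_1,\dots,v_n\in W$, and let $i\neq j$ be agents.
There are distinct goods $g_1,\dots,g_n\in Q$ and a vector $p\in\mathbb R^n$ such that
\begin{align}
v_k(g_\ell)-v_k(g_k)&\le p_\ell-p_k\qquad\text{for all }k,\ell\in N,\label{eq:p1}\\
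v_i(g_j)-v_i(g_i)&\le p_j-p_i-\rho(v_i-v_j,T)/n^2.\label{eq:p2}
\end{align}
\end{lemma}

\begin{proof}
Let $w=v_i-v_j$.
Sort $Q$ by $w$, and let $Q^+$ and $Q^-$ consist of the $n$ highest and the $n$ lowest goods, respectively.
Put $\alpha=\min_{g\in Q^+}w(g)$ and $\beta=\max_{g\in Q^-}w(g)$.
One of the $2n-1$ frames avoids both the $n-1$ highest and the $n-1$ lowest goods, so
\begin{equation}\label{eq:gap}
\alpha-\beta\ge\rho(w,T)/(n+1).
\end{equation}

Given $\eta\in\mathbb R^n$, say that agent $k$ \emph{claims} a good $g$ if she maximizes $v_k(g)-\eta_k$ among all agents.
Say that $\eta$ \emph{supports} a set $U$ of $n$ goods if there is a labeling $g_1,\dots,g_n$ of $U$ such that each agent $k$ claims $g_k$.
In that case,
\begin{equation}\label{eq:sand}
w(g_j)\le\eta_i-\eta_j\le w(g_i).
\end{equation}
Every labeling of $U$ satisfies $\sum_kv_k(g_k)\le\sum_k\eta_k+\sum_{g\in U}\max_k(v_k(g)-\eta_k)$, with equality exactly when each agent claims her good.
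Hence, a labeling that maximizes $\sum_kv_k(g_k)$ works for \emph{every} vector that supports $U$.

We next show that for each set $U'$ of $n-1$ goods, a single vector $\eta$ supports $U'\cup\{g\}$ for all $g\notin U'$.
Maximize $\sum_kv_k(y_k)$ over the fractional allocations $y$ of $U'$ in which each agent has a total share of $(n-1)/n$.
Let $\eta$ consist of optimal dual variables for the agents' constraints.
By complementary slackness, each agent claims all goods of which she has a share in an optimal $y$.
Any $r\ge1$ goods of $U'$ are therefore claimed by at least $rn/(n-1)>r$ agents in total.
Give $g$ to an agent who claims it.
By Hall's theorem, $U'$ can be matched to the other agents along claims, as required.

Now pass from $U_0=Q^-$ to $U_n=Q^+$ through sets $U_0,\dots,U_n$, replacing one good at a time.
For $h\in\{1,\dots,n\}$, let $\eta^h$ support both $U_{h-1}$ and $U_h$, and write $\gamma_h=\eta^h_i-\eta^h_j$.
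By~\eqref{eq:sand}, $\gamma_1\le\beta$ and $\gamma_n\ge\alpha$.
By~\eqref{eq:gap}, some $h\le n-1$ satisfies
\[
\gamma_{h+1}-\gamma_h\ge\frac{\alpha-\beta}{n-1}\ge\frac{\rho(w,T)}{n^2}.
\]
Take a labeling $g_1,\dots,g_n$ of $U_h$ that works for both $\eta^h$ and $\eta^{h+1}$, and set $p_k=v_k(g_k)-\eta^{h+1}_k$.
Inequality~\eqref{eq:p1} holds because $\ell$ claims $g_\ell$.
For $(k,\ell)=(i,j)$, its slack is $\gamma_{h+1}-w(g_j)$, which is at least $\gamma_{h+1}-\gamma_h$ by~\eqref{eq:sand} applied to $\eta^h$.
This gives~\eqref{eq:p2}.
\end{proof}

Combining many such rounds yields large margins, but it could also create large envy.
We avoid this by scaling the utilities so that the prices almost cancel.

\begin{lemma}\label{lem:stab}
Let $w_1,\dots,w_n\in W$ have positive range on $T$, and let $S$ contain $10n^6(n-1)$ disjoint blocks for $T$.
There are positive numbers $\lambda_1,\dots,\lambda_n$, a vector $p\in\mathbb R^n$, and an even partial allocation $\mathcal R$ of goods from these blocks such that, with $v_i=\lambda_iw_i$, the following hold for all $i\ne j$:
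\begin{enumerate}
\item[(a)] $v_i(R_j)-v_i(R_i)\le p_j-p_i-9n^3\rho(v_i-v_j,T)$;
\item[(b)] $w_i(R_j)-w_i(R_i)\le n\,\rho(w_i,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign $10n^5$ blocks to each ordered pair of distinct agents.
Let $\Delta=\{\lambda\in\mathbb R^n_{\ge0}\mid\sum_k\lambda_k=1\}$ and $P=\{p\in\mathbb R^n\mid\sum_kp_k=0\}$.
For $\lambda\in\Delta$ and a block $Q$ assigned to $(i,j)$, let $\Gamma_Q(\lambda)$ be the set of all $p\in P$ that satisfy~\eqref{eq:p1} and~\eqref{eq:p2} for some round from $Q$, where $v_k=\lambda_kw_k$.
This set is nonempty by Lemma~\ref{lem:price}, since we may add a constant to all prices.
By~\eqref{eq:p1}, every $p\in\conv\Gamma_Q(\lambda)$ satisfies
\begin{equation}\label{eq:local}
p_\ell-p_k\ge-\lambda_k\,\rho(w_k,S)\qquad\text{for all }k,\ell\in N.
\end{equation}
In particular, the sets $\Gamma_Q(\lambda)$ are uniformly bounded.
The graph of $\Gamma_Q$ is a finite union of closed sets, one for each round.
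By compactness and Carath\'eodory's theorem, the map $\Gamma(\lambda)=\sum_Q\conv\Gamma_Q(\lambda)$ also has a closed graph, and its values lie in some closed ball $C$ of $P$.

Apply Kakutani's theorem on $\Delta\times C$ to the map
\[
(\lambda,q)\mapsto\{\mu\in\Delta\mid\mu\cdot q=\textstyle\min_kq_k\}\times\Gamma(\lambda).
\]
We obtain $\lambda\in\Delta$ and $q\in\Gamma(\lambda)$ such that $q_j=\min_kq_k$ whenever $\lambda_j>0$.
Suppose that $\lambda_i=0$ for some $i$, and choose $j$ with $\lambda_j>0$.
By~\eqref{eq:local}, every block makes a nonnegative contribution to $q_j-q_i$.
By~\eqref{eq:p2}, a block assigned to $(i,j)$ contributes at least $\lambda_j\rho(w_j,T)/n^2>0$.
Thus $q_j>q_i$, a contradiction.
It follows that all $\lambda_i$ are positive, so all coordinates of $q$ are equal, and $q=0$.

Since $P$ has dimension $n-1$, the Shapley--Folkman lemma gives $0=\sum_Qp^Q$ with $p^Q\in\conv\Gamma_Q(\lambda)$, where $p^Q\in\Gamma_Q(\lambda)$ for all but at most $n-1$ \emph{exceptional} blocks.
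For each of the other blocks, take a round witnessing $p^Q\in\Gamma_Q(\lambda)$.
Let $\mathcal R$ be the union of these rounds and $p$ the sum of their price vectors.
Each pair retains at least $9n^5$ blocks, so summing~\eqref{eq:p1} and~\eqref{eq:p2} proves~(a).
Moreover, by~\eqref{eq:local},
\[
p_j-p_i=-\sum_{Q\text{ exceptional}}(p^Q_j-p^Q_i)\le(n-1)\lambda_i\,\rho(w_i,S).
\]
Combining this with~(a) and dividing by $\lambda_i$ proves~(b).
\end{proof}

\subsection{Reducing Envy}

In a \emph{picking round}, the agents take turns in a given order, and each takes her favorite remaining good from a given set of $n$ goods.
Each agent breaks ties by a fixed order of $M$.
We show that a suitable set favors any chosen agent over all agents after her, wherever she stands in the order.

\begin{lemma}\label{lem:pick}
Let $P^+$ and $P^-$ be sets of $n$ goods each, such that agent $i$ strictly prefers every good in $P^+$ to every good in $P^-$.
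For every order of the agents, there is a picking round on some $n$ goods of $P^+\cup P^-$ in which $i$ receives a good from $P^+$ and all later agents receive goods from $P^-$.
\end{lemma}

\begin{proof}
Pass from $U_0=P^-$ to $U_n=P^+$ by replacing one good at a time.
Let $c_h$ be the number of goods of $P^+$ that remain at agent $i$'s turn in the picking round on $U_h$.
Then $c_0=0$ and $c_n\ge1$.

If two sets of equal size differ by at most one replacement, then this is still true after an agent removes her favorite good from each.
Indeed, either she removes the same good from both, or at least one of the removed goods lies outside their intersection.
Therefore, $|c_h-c_{h-1}|\le1$ for all $h$, and $c_h=1$ for some $h$.
In the picking round on this $U_h$, agent $i$ takes the only remaining good of $P^+$.
\end{proof}

Next, we give a sufficient condition for completion.
Let agents $1,\dots,n$ each pick a favorite remaining good from $M$ in turn.
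Denote agent $i$'s pick by $a_i$, and put $\tau_i=u_i(a_i)$ and $M_0=M\setminus\{a_1,\dots,a_n\}$.
Note that $0\le u_i(g)\le\tau_i$ for all $g\in M_0$.

\begin{lemma}\label{lem:finish}
Let $\mathcal Y$ be an even partial allocation of goods in $M_0$ whose envy graph is acyclic, and suppose that $e_{ij}(\mathcal Y)\le\tau_i$ for all $i,j$.
Then there is an $s$-balanced EF1 allocation $\mathcal B$ with $B_i\supseteq Y_i$ for all $i$.
\end{lemma}

\begin{proof}
The number of unallocated goods in $M_0$ is a multiple of $n$.
Distribute them by round-robin in a topological order of the envy graph of $\mathcal Y$, and call the resulting partial allocation of these goods $\mathcal Y'$.
If $i$ precedes $j$, then $e_{ij}(\mathcal Y')\le0$.
If $j$ precedes $i$, then $e_{ij}(\mathcal Y)\le0$, and $e_{ij}(\mathcal Y')\le\tau_i$ because $i$ weakly prefers each of her picks to $j$'s next pick.
In both cases, $e_{ij}(\mathcal Y)+e_{ij}(\mathcal Y')\le\tau_i$.
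The bundles $B_i=Y_i\cup Y'_i\cup\{a_i\}$ therefore satisfy $u_i(B_i)\ge u_i(B_j\setminus\{a_j\})$.
\end{proof}

\subsection{Constructing the Reserve}

We now combine the lemmas.
The goods used in Lemma~\ref{lem:stab} may have a much larger range than those available for Lemma~\ref{lem:pick}.
We therefore reserve several layers of goods, and use a layer in which this causes no harm.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
\textbf{Step 1: The set $H$.}
Let $J=n(\lceil\log_2(4n^2)\rceil+1)+1$ and $S_0=M_0$.
For $h=0,\dots,J-1$, remove one layer of goods from $S_h$ as follows.
\begin{itemize}
\item Apply Lemma~\ref{lem:frame} repeatedly to the remaining goods to remove $10n^6(n-1)$ groups of $2n-1$ frames. Call the remainder $T_h$. Each group is a block for $T_h$.
\item For each agent $i$, remove $8n^2$ \emph{packs} one after another, where a pack consists of her $n$ most valuable and $n$ least valuable remaining goods. Call the remainder $S_{h+1}$.
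\end{itemize}
Let $H=M\setminus S_J$; if the goods run out, let $H=M$.
A layer has $O(n^9)$ goods, so $|H|=O(n^{10}\log n)$.

Let $L$ and $x$ be as in the theorem.
If $L=\varnothing$, round-robin gives the result, so assume that $\varnothing\ne L\subseteq S_J$.

For a fixed agent $i$, the numbers $r_h=\rho(u_i,S_h)$ are non-increasing, and $r_0\le\tau_i$.
At most one index satisfies $r_h>0=r_{h+1}$, and at most $\lceil\log_2(4n^2)\rceil$ indices satisfy both $r_h>\tau_i/(4n^2)$ and $r_{h+1}<r_h/2$.
By the choice of $J$, there is an index $h$ at which neither happens for any agent.
Write $S=S_h$, $T=T_h$, and $S'=S_{h+1}$, so that $L\subseteq S'\subseteq T\subseteq S$.
Call agent $i$ \emph{active} if $\rho(u_i,S)>0$.
Every active agent has $\rho(u_i,S')>0$ and satisfies
\begin{equation}\label{eq:dich}
4n^2\rho(u_i,S)\le\tau_i\qquad\text{or}\qquad\rho(u_i,S')\ge\rho(u_i,S)/2.
\end{equation}
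An inactive agent envies nobody in any even partial allocation of goods in $S$.

\smallskip
\textbf{Step 2: Rounding $x$.}
By Proposition~\ref{prop:split}, we may assume that $x$ splits at most $n^2+n$ goods, while preserving all values $u_k(x_i)$ and each agent's total share.
Each agent's total share of the split goods is an integer.
By the integrality of bipartite flows, we can give each split good to one of its holders so that these totals are preserved.
Let $\mathcal X$ be the resulting even partial allocation, which covers $L$.
By~\eqref{eq:range},
\begin{equation}\label{eq:err}
|w(X_i)-w(x_i)|\le(n^2+n)\rho(w,T)\qquad\text{for all }w\in W,\ i\in N.
\end{equation}
It suffices to extend $\mathcal X$ to a partial allocation that satisfies the conditions of Lemma~\ref{lem:finish}.
If no agent is active, $\mathcal X$ itself does.

Otherwise, let $w_i=u_i$ for each active agent $i$, and let $w_i$ be the utility function of some active agent for each inactive agent $i$.
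Apply Lemma~\ref{lem:stab} to the blocks of the chosen layer to obtain $v_i=\lambda_iw_i$, $p$, and $\mathcal R$.
Since $x$ is envy-free, \eqref{eq:err} and Lemma~\ref{lem:stab}(b) imply that
\begin{equation}\label{eq:init}
e_{ij}(\mathcal X\cup\mathcal R)\le(2n^2+3n)\rho(u_i,S)\le4n^2\rho(u_i,S)
\end{equation}
for all $i,j$, where unions of partial allocations are taken agent by agent.

\smallskip
\textbf{Step 3: The envy graph stays acyclic.}
Let $\mathcal Z$ consist of at most $8n^3$ arbitrary rounds of goods from $T\setminus L$.
We claim that the envy graph of $\mathcal X\cup\mathcal R\cup\mathcal Z$ is acyclic.
For $w\in W$, define
\[
\delta_i(w)=w(X_i)-w(x_i)+w(Z_i)-w(Z_1).
\]
This is linear in $w$, and $|\delta_i(w)|\le(n^2+n+8n^3)\rho(w,T)\le9n^3\rho(w,T)$.
If $i$ is active, then $v_i=\lambda_iu_i$, so $v_i(x_j)\le v_i(x_i)$ for every $j$.
Hence,
\begin{align*}
\lambda_i\,e_{ij}(\mathcal X\cup\mathcal Z)&\le\delta_j(v_i)-\delta_i(v_i)\\
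&=\delta_j(v_j)-\delta_i(v_i)+\delta_j(v_i-v_j)\\
&\le\delta_j(v_j)-\delta_i(v_i)+9n^3\rho(v_i-v_j,T).
\end{align*}
Adding the inequality of Lemma~\ref{lem:stab}(a), we get
\[
\lambda_i\,e_{ij}(\mathcal X\cup\mathcal R\cup\mathcal Z)\le\big(p_j+\delta_j(v_j)\big)-\big(p_i+\delta_i(v_i)\big).
\]
Inactive agents have no outgoing edges, so the quantity $p_k+\delta_k(v_k)$ strictly increases along every edge.
This proves the claim.

\smallskip
\textbf{Step 4: Reducing the envy.}
Starting from $\mathcal X\cup\mathcal R$, process the active agents' packs in the chosen layer one at a time.
For a pack of agent $i$, take a topological order of the current envy graph, and add the picking round given by Lemma~\ref{lem:pick} for the two halves of the pack.
The lemma applies because $i$ values each good in the upper half more than each good in the lower half by at least $\rho(u_i,S')>0$.
There are at most $8n^3$ such rounds, so a topological order always exists by Step~3.
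Let $\mathcal Y$ be the final partial allocation.
It is even, and its envy graph is acyclic.

Suppose that $e_{ij}(\mathcal Y)>\tau_i$ for some $i,j$; then $i$ is active.
If $e_{ij}>0$ before a round, then $i$ picks before $j$, and $e_{ij}$ does not increase.
If $e_{ij}\le0$ before a round, then $e_{ij}\le\tau_i$ after it.
Thus, once $e_{ij}\le\tau_i$ holds, it continues to hold.
It follows that $e_{ij}>\tau_i$ throughout, and that $i$ picks before $j$ in every round.
By~\eqref{eq:init} and~\eqref{eq:dich}, we then have $\rho(u_i,S')\ge\rho(u_i,S)/2$.
Each of agent $i$'s $8n^2$ packs therefore lowers $e_{ij}$ by at least $\rho(u_i,S)/2$, and no round raises it.
By~\eqref{eq:init}, $e_{ij}(\mathcal Y)\le0$, a contradiction.
Hence, Lemma~\ref{lem:finish} applies to $\mathcal Y$, which completes the proof.
\end{proof}

Theorem~\ref{thm:round} can be combined with any linear objective.
Suppose that giving good $g$ to agent $i$ has a cost in $[0,1]$.
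Applying Proposition~\ref{prop:split} first, with one extra equation for the total cost, we obtain an EF1 allocation whose cost exceeds that of $x$ by at most $|M\setminus L|+n^2+n+1$.

The theorem also holds when $x$ is not even, provided that $\mathcal B$ is not required to be $s$-balanced.
To see this, add sufficiently many worthless goods before choosing $H$, use them to make $x$ even, and delete them at the end.

\section{Worst-Case Bounds}\label{sec:worst}

We now study the number of exchanges needed to reach an EF1 allocation from an $s$-balanced allocation.
We consider utilities of bounded dimension, few distinct utility functions, and identical utilities in turn.

\subsection{Utilities of Bounded Dimension}

Let $f(n,s,d)$ be the maximum, over all instances of dimension at most $d$ and all $s$-balanced initial allocations, of the minimum number of exchanges needed to reach an EF1 allocation.
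In the definition of $t(n,r)$, parts may be empty, so $t(n,r)=\binom n2$ for $r\ge n$.

\begin{theorem}\label{thm:turan}
For all $n\ge2$ and $s,d\ge1$,
\[
\frac sn\,t(n,d+1)-\frac n2\;\le\; f(n,s,d)\;\le\;\frac sn\,t(n,d+1)+O(n^{11}\log n).
\]
\end{theorem}

We first solve the problem for divisible goods.
In the following lemma, $y_j$ represents the utility vector of agent $j$'s bundle, and $D_{ij}$ is the fraction of their bundles that agents $i$ and $j$ trade with each other.

\begin{lemma}\label{lem:turan}
Let $y_1,\dots,y_n$ be points whose affine hull has dimension at most $d$, and let $\bar y$ be their mean.
There is a symmetric nonnegative matrix $D$ with row sums $1$ such that $\sum_jD_{ij}y_j=\bar y$ for every $i$, and $\sum_{i<j}D_{ij}\le t(n,d+1)/n$.
\end{lemma}

\begin{proof}
Let $Z=\{z\in\mathbb R^n\mid\sum_iz_i=0,\ \sum_iz_iy_i=0\}$, and let $\mathcal G$ be the linear span of the matrices $zz^\top$ with $z\in Z$.
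If $G\in\mathcal G$ has all entries at most $1$, then $D_{ij}=(1-G_{ij})/n$ defines a symmetric nonnegative matrix with row sums $1$ and $\sum_jD_{ij}y_j=\bar y$.
Maximize $-\tr G$ over all such $G$.
This linear program is feasible, as $G=0$ is allowed, and it is bounded, as $\tr D\le n$.
Let $\omega$ be its value.
At an optimum,
\[
\sum_{i<j}D_{ij}=\frac{n-\tr D}{2}=\frac1n\left(\binom n2-\frac\omega2\right).
\]
It therefore suffices to show that $\omega/2\ge\binom n2-t(n,d+1)$.

By duality, there is a symmetric nonnegative matrix $Y$ with $\sum_{i,j}Y_{ij}=\omega$ such that $\sum_{i,j}Y_{ij}G_{ij}=-\tr G$ for all $G\in\mathcal G$.
In particular,
\begin{equation}\label{eq:iso}
z^\top(I+Y)z=0\qquad\text{for all }z\in Z.
\end{equation}
For $U\subseteq N$, let $Y(U)$ be the sum of $Y_{ij}$ over all $i<j$ in $U$.
Given a nonempty $U$, choose $V\subseteq U$ to maximize $|V|-Y(V)$, and subject to this, to be as small as possible.
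Then $V\neq\varnothing$.
By considering the removal or addition of one element, we see that
\[
\sum_{j\in V\setminus\{i\}}Y_{ij}<1\quad\text{for }i\in V,\qquad\qquad\sum_{j\in V}Y_{ij}\ge1\quad\text{for }i\in U\setminus V.
\]
By the first condition, the principal submatrix of $I+Y$ on $V$ is strictly diagonally dominant, and hence positive definite.
By~\eqref{eq:iso}, no nonzero vector of $Z$ is supported on $V$.
The points $y_i$ with $i\in V$ are thus affinely independent, so $|V|\le d+1$.
By the second condition, $Y(U)\ge Y(U\setminus V)+|U\setminus V|$.

Starting from $U=N$ and removing such sets repeatedly, as in the inductive proof of Tur\'an's theorem, we obtain
\[
\frac\omega2\ge Y(N)\ge\sum_{k\ge1}\max\{0,\,n-k(d+1)\}=\binom n2-t(n,d+1).
\]
For the last equality, note that a part of size $q$ contains $\sum_{k\ge1}\max\{0,q-k\}$ pairs, and sum this over $d+1$ parts whose sizes differ by at most one.
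\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
For the upper bound, let $\mathcal A$ be the initial allocation, take $H$ from Theorem~\ref{thm:round}, and put $s'=s-|H|$.
If $s'\le0$, then $m\le n|H|$ exchanges suffice to reach the round-robin allocation by Proposition~\ref{prop:fix}.
Otherwise, choose a set $C_j\subseteq A_j\setminus H$ of size $s'$ for each $j$, and let $L=\bigcup_jC_j$.
The points $y_j=\uu(C_j)$ have affine dimension at most $d$, so Lemma~\ref{lem:turan} provides a matrix $D$.
Giving agent $i$ a share $D_{ij}$ of every good in $C_j$ defines a fractional allocation $x$ of $L$ with
\[
\uu(x_i)=\bar y\qquad\text{and}\qquad\sum_{g\in C_j}x_{ig}=s'D_{ij}\qquad\text{for all }i,j.
\]
By Proposition~\ref{prop:split}, we may replace $x$ by a solution of these $2n^2$ equations that splits at most $2n^2$ goods.
The equations imply that $x$ is even and envy-free.
Let $\mathcal B$ be the EF1 allocation given by Theorem~\ref{thm:round}.

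For $i\ne j$, let $k_{ij}$ be the number of goods in $C_j$ that $x$ gives entirely to agent $i$.
These goods belong to $B_i$.
We have $k_{ij}\le s'D_{ij}$ and $\sum_{i\ne j}(s'D_{ij}-k_{ij})\le2n^2$.
Since $D$ is symmetric, it follows that $\sum_{i<j}|k_{ij}-k_{ji}|\le2n^2$.
For each $i<j$, let agents $i$ and $j$ exchange $\min\{k_{ij},k_{ji}\}$ pairs of these goods.
This takes at most $s'\sum_{i<j}D_{ij}\le s\,t(n,d+1)/n$ exchanges.
Any good that is still misplaced lies outside $L$, is split, or was left unpaired.
There are at most $n|H|+4n^2$ such goods, and Proposition~\ref{prop:fix} gives the upper bound.

For the lower bound, we adapt the instance of Yuen et al.~\cite[Theorem~5.2]{YIKS}.
Divide the agents into $d+1$ groups whose sizes are as equal as possible.
Each agent has utility $0$ for the goods initially held by her own group and utility $1$ for all other goods.
There are at most $d+1$ distinct vectors $\uu(g)$, so the dimension is at most $d$.
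An agent in a group of size $q$ values $(n-q)s$ goods and initially holds none of them.
In an EF1 allocation, no other bundle contains at least two more of these goods than hers does, so she holds more than $(n-q)s/n-1$ of them.
Summing over all agents shows that more than $2s\,t(n,d+1)/n-n$ goods change hands.
Each exchange moves two goods, and the lower bound follows.
\end{proof}

For constant $n$ and rational utilities, exchanges that attain the upper bound can be found in polynomial time.
Indeed, the frames can be found by enumeration, and $D$ and $x$ by linear programming.
This fixes the owners of all but a constant number of goods, and we can try all assignments of those goods.

The theorem also determines the worst case for \emph{transfers}, in which a single good is moved.
An exchange amounts to two transfers, and our lower bound on the number of goods that change hands does not use the sizes of the final bundles.
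The worst-case number of transfers is therefore $2s\,t(n,d+1)/n$, again up to an error independent of $s$.

\subsection{Few Distinct Utility Functions}

An instance with $k$ distinct utility functions has dimension at most $k$, but the lower bound above uses $k+1$ functions in dimension $k$.
We show that $k$ functions already suffice asymptotically.

\begin{theorem}\label{thm:types}
If there are at most $k$ distinct utility functions, then $\frac{k}{k+1}\cdot\frac{sn}2+O(n^{11}\log n)$ exchanges suffice to reach an EF1 allocation from any $s$-balanced allocation.
If $k+1$ divides $n$, then $\frac{k}{k+1}\cdot\frac{sn}2-O(n\sqrt s)$ exchanges may be necessary.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:turan}, since $t(n,k+1)\le\frac{k}{k+1}\cdot\frac{n^2}{2}$.

For the second, divide the agents into groups $N_0,\dots,N_k$ of size $q=n/(k+1)$, and say that the goods initially held by $N_h$ are of \emph{kind} $h$.
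Let $\varepsilon=1/(2\sqrt s)$.
Put $h(i)=h$ for $i\in N_h$ with $h\ge1$, and $h(i)=1$ for $i\in N_0$.
Agent $i$ values goods of kind $0$ at $1$, goods of kind $h(i)$ at $0$, and all other goods at $\varepsilon$.

Consider an $s$-balanced EF1 allocation in which agent $j$ has $c_h(j)$ goods of kind $h$.
For all $i,j$, EF1 implies that
\begin{equation}\label{eq:types}
(1-\varepsilon)\big(c_0(j)-c_0(i)\big)+\varepsilon\big(c_{h(i)}(i)-c_{h(i)}(j)\big)\le1.
\end{equation}
Hence, any two of the numbers $c_0(j)$ differ by at most $\sigma=2+\sqrt s$, and each is within $\sigma$ of their mean $s/(k+1)$.
Now sum~\eqref{eq:types} over all $i,j\notin N_0$.
The first terms cancel, and dividing by $\varepsilon kq$ gives
\[
\sum_{i\notin N_0}c_{h(i)}(i)\le\frac1k\sum_{j\notin N_0}\big(s-c_0(j)\big)+\frac{kq}{\varepsilon}\le q\left(\frac{ks}{k+1}+\sigma\right)+\frac n\varepsilon.
\]
Also, $\sum_{i\in N_0}c_0(i)\le q(s/(k+1)+\sigma)$.
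Thus, at most $qs+O(n\sqrt s)$ goods remain with their initial owners, and the number of exchanges is at least half the number of the other goods.
\end{proof}

\subsection{Identical Utilities}

Finally, let $\fid(n,s)$ be the worst-case number of exchanges when all agents have the same utility function $u$.
In this case, we can reduce the error to $O(n)$.
We use the greedy algorithm of Yuen et al.~\cite[Appendix~A]{YIKS} after a short initial phase.
They showed that in this algorithm no agent changes her role and no good moves twice; we reprove these facts for completeness.
The new ingredient is a weighted count of the exchanges that works for any number of agents.

\begin{theorem}\label{thm:id}
For all $n\ge2$ and $s\ge1$,
\[
\frac sn\left\lfloor\frac{n^2}4\right\rfloor-n\;\le\;\fid(n,s)\;\le\;\frac{s-1}n\left\lfloor\frac{n^2}4\right\rfloor+2(n-1).
\]
\end{theorem}

\begin{proof}
The lower bound is due to Yuen et al.~\cite[Theorem~5.3]{YIKS}.
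If $\lfloor n/2\rfloor$ agents hold only goods of value $1$ and the other $\lceil n/2\rceil$ agents hold only worthless goods, then each of the latter must receive at least $\lfloor\lfloor n/2\rfloor s/n\rfloor$ valuable goods.
Each exchange supplies at most one.

For the upper bound, fix $n$ most valuable goods, and let $\tau$ be the smallest of their values.
Using at most $n-1$ exchanges, give each agent exactly one of them.
We ignore these goods from now on, so each bundle has $s-1$ goods with values in $[0,\tau]$; we may assume that $s\ge2$.
While the values of the richest and the poorest bundles differ by more than $\tau$, exchange a best good of a richest agent with a worst good of a poorest agent.
When this stops, restoring the ignored goods gives an EF1 allocation.
It remains to bound the number of steps.
Consider the first $K\ge1$ steps, for any $K$ such that they exist.

Each step shifts a value in $(0,\tau]$ from the richest agent to the poorest.
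Hence, the maximum bundle value never increases and the minimum never decreases.
An agent who has taken part as the richest remains within $\tau$ of the maximum until her next step, so she cannot take part in that step as the poorest.
The symmetric statement also holds.
The participants thus form disjoint sets $N^+$ and $N^-$, whose members always act as the richest and the poorest, respectively.
Let $a=|N^+|$ and $b=|N^-|$.

Choose $\theta$ strictly between the minimum and maximum bundle values just before step $K$, and subtract $\theta/(s-1)$ from the value of every good.
At each of the $K$ steps, the richest bundle now has positive value and the poorest has negative value.
Agents in $N^+$ therefore give away only positive goods and receive only negative goods, and the reverse holds for $N^-$.
In particular, no good moves twice.
For $i\in N^+$, let $\alpha_i>0$ be the value of the last good that she gives away.
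For $j\in N^-$, let $-\beta_j<0$ be the corresponding value.
Every good given away by $i$ has value at least $\alpha_i$, and every good given away by $j$ has value at most $-\beta_j$.

Call a step \emph{early} if it is not the last step of either participant, and let $K_{ij}$ be the number of early steps between $i\in N^+$ and $j\in N^-$.
Just before her last step, agent $i$ has a bundle of positive value in which every good has value at most $\alpha_i$.
This bundle contains all goods that she received in early steps, so $0<(s-1)\alpha_i-\sum_jK_{ij}(\alpha_i+\beta_j)$.
Together with the symmetric argument for agent $j$, this gives
\[
\sum_{j\in N^-}K_{ij}\,\frac{\alpha_i+\beta_j}{\alpha_i}\le s-1\qquad\text{and}\qquad\sum_{i\in N^+}K_{ij}\,\frac{\alpha_i+\beta_j}{\beta_j}\le s-1.
\]
Multiply the first inequality by $b^2$ and the second by $a^2$, and sum over all participants.
By the Cauchy--Schwarz inequality, $(\alpha_i+\beta_j)(b^2/\alpha_i+a^2/\beta_j)\ge(a+b)^2$, so
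\[
(a+b)^2\sum_{i,j}K_{ij}\le(s-1)(ab^2+a^2b).
\]
Since $b\le n-a$, the number of early steps is at most
\[
(s-1)\frac{ab}{a+b}\le(s-1)\frac{a(n-a)}{n}\le\frac{s-1}{n}\left\lfloor\frac{n^2}4\right\rfloor.
\]
Step $K$ is the last step of both its participants, so at most $n-1$ steps are not early.
This bounds $K$, and hence the algorithm terminates.
Adding the initial $n-1$ exchanges proves the theorem.
\end{proof}

\section{Conclusion and Future Work}

We have shown that a reserve of $\mathrm{poly}(n)$ goods suffices to turn any envy-free fractional allocation of the other goods into an EF1 allocation.
As a consequence, the worst-case cost of reforming an allocation is governed by the dimension of the utilities, through the Tur\'an numbers.

Our bound on the reserve is a polynomial of high degree, so Theorem~\ref{thm:turan} is informative only when $s$ is large relative to $n$.
In particular, it does not sharpen the lower-order terms of Yuen et al.\ for unrestricted utilities.
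It would be interesting to determine the smallest possible reserve, and whether the error in Theorem~\ref{thm:turan} is $O(n)$ for each fixed $d$.
Since our proof uses a fixed-point theorem, it also leaves open whether the rounding can be done in time polynomial in both $n$ and $m$.
Finally, one could ask for analogous rounding theorems for chores or under matroid constraints.

\end{document}
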